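\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{The number and statistics of local minima in disordered mean-field ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising model on the complete graph with i.i.d.\ non-negative couplings of mean $\lambda$ and variance $\sigma^2$. Song, Gheissari, Newman and Stein found numerically that it has a diverging number of local minima. We prove that, for every non-degenerate light-tailed coupling distribution, this number is $e^{(\alpha+o(1))N}$ with high probability, where $\alpha=0.1992\ldots$ is the constant known from the Sherrington--Kirkpatrick spin glass. A typical local minimum has energy $-(t_*+o(1))\sigma N^{3/2}$, where $t_*=0.506\ldots$, and two typical ones are nearly orthogonal. The largest magnetization of a non-uniform local minimum is of order $\sqrt N$. The typical magnetization is much smaller: for a class of distributions that includes the half-normal and every Bernoulli law, it converges to a discrete Gaussian with weights $\exp(-t_*^2\lambda^2m^2/\sigma^2)$. The proofs use no computer assistance.
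\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder can create metastable states even when no coupling is frustrated. A basic test case is the disordered Curie--Weiss ferromagnet
\begin{equation}\label{eq:H}
\mathcal H(S)=-\sum_{i<j}J_{ij}S_iS_j,\qquad S\in\{\pm1\}^N,
\end{equation}
whose couplings are i.i.d.\ with a law $\nu$ on $[0,\infty)$. For Bernoulli couplings this is the Ising model on the random graph $\mathcal G(N,p)$. In that case Gheissari, Newman and Stein~\cite{GNS} proved that zero-temperature dynamics from a random start reaches a uniform ground state with high probability.

Song, Gheissari, Newman and Stein~\cite{SGNS} then gave numerical evidence that other local minima exist, in diverging number, near zero magnetization. They asked whether this number grows exponentially (their Question~1) and whether the largest magnetization of such a minimum is of order one (Question~2). They also asked for the limiting magnetization, energy and overlap of uniformly sampled minima (Questions~3 and~4). We answer these questions. We do not treat the dynamical part of their Question~4, or their Question~5 on efficient search.

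The closest rigorous results are as follows. For the Sherrington--Kirkpatrick model, the exponent $\alpha$ of the \emph{expected} number of local minima was computed in~\cite{TE,BM} and proved in~\cite{ADLO}. McKenna and Wu~\cite{MW} recently obtained such annealed exponents for many Gaussian models, including ones with magnetization-dependent potentials. For $\mathcal G(N,1/2)$, Ferber, Kwan, Narayanan, Sah and Sawhney~\cite{FKNSS} found balanced configurations in which all but $o(N)$ spins are stable. Dandi, Gamarnik and Zdeborov\'a~\cite{DGZ} determined the best possible margin of stability and proved that it is universal, again allowing $o(N)$ exceptions. Minzer, Sah and Sawhney~\cite{MSS} proved that $\mathcal G(N,1/2)$ has balanced configurations in which every spin is stable, with the optimal margin. Both~\cite{DGZ} and~\cite{MSS} use the second moment method, building on Gamarnik and Li~\cite{GL}, and both rest on numerically verified hypotheses. Our results concern the typical number of exact local minima, for general $\nu$, and they resolve single values of the magnetization.

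The difficulty can be seen in the local field. With $M(S)=\sum_iS_i$ and $\lambda=\E J_{12}$,
\begin{equation}\label{eq:field}
h_i(S):=S_i\sum_{j\ne i}J_{ij}S_j
=S_i\sum_{j\ne i}(J_{ij}-\lambda)S_j+\lambda\big(S_iM(S)-1\big).
\end{equation}
The first term is of order $\sqrt N$. Flipping $o(N)$ unstable spins can change the second term by far more than that, so an approximate local minimum need not relax to a non-uniform exact one. Moreover, the law of $M$ depends on the ratios of exponentially large random counts, which must be known up to a factor $1+o(1)$.

Section~\ref{sec:setup} states the theorems. Section~\ref{sec:method} develops the method: we compute the moments of smoothed counts, and show that each normalized count is asymptotically a noisy version of another one. Reverse hypercontractivity~\cite{MOS} then gives a lower bound with high probability, a step for which one would usually use small subgraph conditioning~\cite{RW}. The theorems are deduced in Section~\ref{sec:results} and discussed in Section~\ref{sec:discussion}.

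\section{Landscapes and local minima}\label{sec:setup}

We call $\nu$ \emph{light-tailed} if it is supported on $[0,\infty)$, is not a point mass, and has a finite exponential moment. Let $\lambda$ and $\sigma^2$ be its mean and variance, and let $\beta=\lambda/\sigma$.

\begin{definition}
A \emph{local minimum} is a configuration $S$, other than the two uniform ones, with $h_i(S)\ge0$ for all $i$. Let $Z$ be the number of local minima, and $Z_m$ the number with $M(S)=m$. Throughout, $m$ has the parity of $N$.
\end{definition}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Define $t_*$ and $\alpha$ by
\[
\varphi(t_*)=t_*\Phi(t_*),\qquad \alpha=\log\big(2\Phi(t_*)\big)-t_*^2/2 .
\]
Then $0.506<t_*<0.507$ and $\alpha=0.1992\ldots$. In the two theorems, $S^1$ and $S^2$ are local minima sampled independently and uniformly given the couplings. Their overlap is $q=N^{-1}\sum_iS^1_iS^2_i$.

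\begin{theorem}\label{thm:1}
Let $\nu$ be light-tailed.
\begin{enumerate}
\item[(a)] $N^{-1}\log Z\to\alpha$ in probability.
\item[(b)] There is $A=A(\nu)$ such that, with high probability, no local minimum has $|M|>A\sqrt N$. There is a universal $c_0>0$ such that, for every sequence $m=m_N$ with $|m|\le c_0\sqrt N/\beta$, we have $Z_m\ge e^{N/6}$ with high probability.
\item[(c)] $\mathcal H(S^1)/N^{3/2}\to-\sigma t_*$ and $q\to0$ in probability.
\end{enumerate}
\end{theorem}

We call $\nu$ \emph{regular} in either of two cases. In the \emph{lattice case}, $\nu$ is supported on the integers and the differences of its atoms generate $\mathbb Z$. In the \emph{Cram\'er case}, its characteristic function satisfies $\limsup_{|y|\to\infty}|\hat\nu(y)|<1$. Every $\mathrm{Ber}(p)$ with $0<p<1$ is regular, and so is every law with a density.

\begin{theorem}\label{thm:2}
Let $\nu$ be light-tailed and regular. Then, in probability,
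\[
\sum_{m\equiv N\ (2)}\left|\frac{Z_m}{Z}-
\frac{e^{-t_*^2\beta^2m^2}}{\sum_{k\equiv N\ (2)}e^{-t_*^2\beta^2k^2}}\right|\longrightarrow0 .
\]
Moreover $\sqrt N\,q$ is tight, and $\log Z$ is tight after a deterministic centering.
\end{theorem}

\section{Weighted counts of local minima}\label{sec:method}

With high probability all couplings are at most $\log^2N$. We therefore replace $\nu$ by its conditioning on $[0,\log^2N]$. We keep the letters $\lambda,\sigma,\beta$ for the conditioned law, since they converge to their original values. The variables $W_{ij}=(J_{ij}-\lambda)/\sigma$ have a uniformly bounded exponential moment. Put
\[
X_i(S)=\frac{S_i}{\sqrt N}\sum_{j\ne i}W_{ij}S_j,\qquad
x_i(S)=\frac{h_i(S)}{\sigma\sqrt N}=X_i(S)+\frac{\beta(S_iM-1)}{\sqrt N}.
\]
In this section all magnetizations satisfy $|m|\le A\sqrt N$ for an arbitrary fixed $A$. The constants $c,C>0$ do not depend on $N$, and $\xi$ is a standard normal variable. We set $\varepsilon=1/2000$ and $B=N^{1/1000}$.

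\subsection{Smooth weights}

For $u\le t_*$ close to $t_*$, let
\[
\mu=\frac{\varphi(u)}{\Phi(u)},\quad t=\sqrt{\frac{\mu(\mu+u)}2},\quad
\theta=t-\mu,\quad b=2t-\mu-u,\quad g_u(x)=e^{\theta x}\mathbf 1_{x\ge b}.
\]
The function $\ell(z)=\log\E g_u(z+\xi)=\theta z+\theta^2/2+\log\Phi(z+\theta-b)$ has $\ell''<0$. The parameters are chosen so that
\begin{equation}\label{eq:neutral}
\ell'(t)=t,\qquad \ell''(t)=-2t^2 .
\end{equation}
At $u=t_*$ we have $t=t_*$ and $g_u=\mathbf 1_{x\ge0}$. For $u<t_*$ we have $\mu>u$, and hence $\theta<0<b$. The derivative of $2t^2$ at $u=t_*$ is $t_*(1-6t_*^2)<0$, so $t$ increases as $u$ decreases.

\begin{definition}
A sequence $g=g_N$ of smooth positive functions is an \emph{admissible weight of type $u$} if $g(x)\le Ce^{\theta x}$, if $g(x)\to g_u(x)$ for $x\ne b$, and if $|g^{(k)}|\le B^kg$ for $k\le9$ and large $N$.
\end{definition}

For example, fix a small $\eta\in(0,1/2)$. Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\eta]$, to $1$ on $[\eta,\infty)$, and to $e^{-1/(y+\eta)}$ just to the right of $-\eta$. Whenever $b_N\to b$, the following weight is admissible:
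\begin{equation}\label{eq:example}
g(x)=e^{\theta x}\big[\chi_0(N^\varepsilon(x-b_N))+N^{-2}\big].
\end{equation}

For $M(S)=m$ and $d\in\{0,\beta m\}$, define
\[
F_S=\prod_i g\big(X_i(S)+dS_i/\sqrt N\big),\qquad
Y_m=\sum_{M(S)=m}F_S,\qquad L_m=\frac{Y_m}{\E Y_m}.
\]
Translation by $\beta/\sqrt N$ preserves admissibility, so the choice $d=\beta m$ covers the product $\prod_ig(x_i(S))$. Let $\ell_N(z)=\log\E g(z+\sqrt{1-2/N}\,\xi)$. By dominated convergence, $\ell_N\to\ell$ locally uniformly with all derivatives. The maximizer $t_N$ of $\ell_N(z)-z^2/2$ therefore tends to $t$.

Two disorders $W^1,W^2$ are \emph{$\rho$-coupled} if, independently for each edge, $W^2_{ij}$ equals $W^1_{ij}$ with probability $\rho$ and is otherwise resampled. An index $a\in\{1,2\}$ marks quantities attached to the configuration $S^a$ in the disorder $W^a$. For a pair with overlap $q$, put $\pi_\pm=(1\pm q)/2$ and $I(q)=\sum_\pm\pi_\pm\log(2\pi_\pm)$.

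\begin{proposition}\label{prop:mom}
There is a universal $\varepsilon_0>0$ such that the following holds for admissible weights with types in $(t_*-\varepsilon_0,t_*]$ and for $\rho\in(1-\varepsilon_0,1]$.
\begin{enumerate}
\item[(a)] There is $P\asymp\exp\{N(\ell_N(t_N)-t_N^2/2)\}$, independent of $m$ and $d$, such that $\E F_S\le Ce^{-cd^2}P$. For bounded $d$, we have $\E F_S=(e^{-t^2d^2}+o(1))P$.
\item[(b)] Suppose that $d_1=d_2=0$, or that $m_1,m_2$ are bounded. Then
\begin{equation}\label{eq:pairbound}
\E F_{S^1}F_{S^2}\le CP_1P_2\,e^{N(I(q)-cq^2)} .
\end{equation}
If $\sqrt N q\to x$, then with $\gamma=\rho t_1t_2$,
\begin{equation}\label{eq:R}
\frac{\E F_{S^1}F_{S^2}}{\E F_{S^1}\,\E F_{S^2}}\longrightarrow
R_\gamma(x):=\frac{e^{-2\gamma}}{\sqrt{1-4\gamma^2}}
\exp\Big\{\gamma x^2\Big(1+\frac{(1-2\gamma)^2}{1+2\gamma}\Big)\Big\}.
\end{equation}
\end{enumerate}
\end{proposition}

We prove this in Sections~\ref{sec:gauss} and~\ref{sec:univ}. The important feature of \eqref{eq:R} is that it depends on the two types and on $\rho$ only through the product $\gamma$.

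\begin{corollary}\label{cor:pos}
Suppose that $d=0$ or that $m$ is bounded. Then $1/L_m$ is tight. For bounded $m$ and $m'$, we have $\E(L_m-L_{m'})^2\to0$.
\end{corollary}

\begin{pf}
Consider uniform pairs with magnetizations $m_1,m_2$. By Stirling's formula and concavity of the entropy, the probability of overlap $q$ is at most $CN^{-1/2}e^{-NI(q)}$ for $|q|\le1/2$, and at most $CNe^{-NI(q)}$ for all $q$. Also $\sqrt Nq$ is asymptotically standard normal. Proposition~\ref{prop:mom} therefore gives
\begin{equation}\label{eq:Psi}
\E L_{m_1}(W^1)L_{m_2}(W^2)\longrightarrow\Psi(\rho t_1t_2),
\qquad \Psi(\gamma):=\E R_\gamma(\xi)<\infty .
\end{equation}
Taking $\rho=1$ proves the second assertion.

For the first, let $L=L_m$. Let $\tilde L$ be defined in the same way from a weight of slightly smaller type, so that $\tilde t>t$, and take $\rho=t/\tilde t$. Write $T_\rho f(W^1)=\E[f(W^2)\mid W^1]$. By \eqref{eq:Psi},
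\[
\E(L-T_\rho\tilde L)^2\longrightarrow
\Psi(t^2)-2\Psi(\rho t\tilde t)+\Psi(\rho^2\tilde t^{\,2})=0 .
\]
Mossel, Oleszkiewicz and Sen~\cite{MOS} proved that, on any finite product probability space, $\|T_\rho f\|_{p'}\ge\|f\|_p$ whenever $f>0$, $p'<p<1$ and $\rho\le(1-p)/(1-p')$. By discretization this applies to $\tilde L$, which is a positive continuous function of bounded couplings. Take $p=-p'=(1-\rho)/(1+\rho)$. Then
\[
\E(T_\rho\tilde L)^{-p}\le(\E\tilde L^p)^{-1}\le(\E\tilde L^2)^{1-p}\le C,
\]
where the middle step is H\"older's inequality with $\E\tilde L=1$. So $1/T_\rho\tilde L$ is tight, and hence so is $1/L$.
\end{pf}

The floor $N^{-2}$ in \eqref{eq:example} can be removed. Indeed, $\E F_S$ is a polynomial in the floor with non-negative coefficients. Raising the floor to $N^{-1}$ changes $\ell_N$ by $O(1/N)$ on compact sets, and so changes $P$ by a bounded factor. Thus, if $Y^\circ_m$ is the count with no floor and $d$ is bounded,
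\begin{equation}\label{eq:floor}
\E|Y_m-Y_m^\circ|\le CN^{-1}\E Y_m .
\end{equation}

\subsection{Gaussian couplings}\label{sec:gauss}

We first prove Proposition~\ref{prop:mom} when the $(W^1_{ij},W^2_{ij})$ are standard Gaussian pairs of correlation $\rho$.

\paragraph{One configuration.}
The vector $(X_i)$ is the sum of independent $\mathcal N(0,1-2/N)$ variables and one common $\mathcal N(0,1/N)$ variable. This representation is also used in~\cite{RS,MW}. With $y=d/\sqrt N$ it gives
\begin{equation}\label{eq:one}
\E F_S=\sqrt{\frac N{2\pi}}\int\exp\Big\{-\frac{Nz^2}2+\sum_\pm\frac{N\pm m}2\,\ell_N(z\pm y)\Big\}\,dz .
\end{equation}
Since $\ell_N(z)\le C(1+|z|)$, we may restrict $z$ to a large compact interval. There $\ell_N''\le-c$, so the sum in the exponent is at most $N\ell_N(z)+C|dm|/\sqrt N-cd^2$. For bounded $d$ it equals $N\ell_N(z)+d^2\ell_N''(z)/2+o(1)$. Laplace's method and \eqref{eq:neutral} prove (a), with
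\[
P=(1+2t^2)^{-1/2}e^{N(\ell_N(t_N)-t_N^2/2)}.
\]

\paragraph{An upper bound for two configurations.}
Suppose first that $|q|\ge1-\delta$. By Cauchy--Schwarz, $\E F_{S^1}F_{S^2}\le\max_a\E F_{S^a}^2$, and the right side is given by \eqref{eq:one} with $g^2$ in place of $g$. Since $g_{t_*}^2=g_{t_*}$, its ratio to $P_1P_2$ is at most $e^{N(\log2-\alpha/2)}$ when $\varepsilon_0$ is small. As $I(1)=\log2$, this proves \eqref{eq:pairbound} in that range for a small universal $\delta$.

Now let $|q|\le1-\delta$. Put $\tau_i=S_i^1S_i^2$, $\mathbf X_i=(X_i^1,X_i^2)$ and $f_i(y_1,y_2)=\prod_ag_a(y_a+d_aS_i^a/\sqrt N)$. Then
\begin{gather*}
\operatorname{Cov}(\mathbf X_i,\mathbf X_j)=\mathbf 1_{i=j}\Sigma_i+\frac1N
\begin{pmatrix}1&\rho\tau_i\tau_j\\ \rho\tau_i\tau_j&1\end{pmatrix},\\
\Sigma_i=\begin{pmatrix}1-2/N&\rho(\tau_iq-2/N)\\ \rho(\tau_iq-2/N)&1-2/N\end{pmatrix}.
\end{gather*}
Let $\hat{\mathbf X}_i$ be independent $\mathcal N(0,\Sigma_i)$ vectors. For either family, let $s\in\mathbb R^4$ list its averages over the two classes $\{i:\tau_i=\pm1\}$. The two families have the same conditional law given $s$. The covariance of $s$ is a matrix $\hat C$ for $\hat{\mathbf X}$, and $\hat C+K/N$ for $\mathbf X$. In the coordinates given by half-sums and half-differences over the two classes, $K$ is the identity on the half-sums and $\left(\begin{smallmatrix}0&\rho\\ \rho&0\end{smallmatrix}\right)$ on the half-differences.

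We must average $\Gamma(s)=\E[\prod_if_i(\hat{\mathbf X}_i)\mid s]$ over $s\sim\mathcal N(0,\hat C+K/N)$. Since $\Gamma(s)\le e^{CN(1+|s|)}$, the complement of a large compact set contributes at most $e^{-10N}$, which is negligible.

For $\zeta=(\zeta_+,\zeta_-)\in\mathbb R^4$, let $\Lambda(\zeta)=\sum_i\log\E f_i(\hat{\mathbf X}_i+\zeta_{\tau_i})$. Let $\mathbb Q_\zeta$ be the product law whose $i$th factor is proportional to $f_i\cdot\mathcal N(\zeta_{\tau_i},\Sigma_i)$. Write $p_\zeta$ for the density of $s$ under $\mathbb Q_\zeta$, and $p$ for the density of $\mathcal N(0,\hat C)$. Exponential tilting gives, for every $\zeta$,
\begin{equation}\label{eq:tilt}
\Gamma(s)=\exp\big\{\Lambda(\zeta)+\tfrac12(s-\zeta)^T\hat C^{-1}(s-\zeta)\big\}\,p_\zeta(s)/p(0).
\end{equation}
For $\zeta$ in a compact set, the factors of $\mathbb Q_\zeta$ have uniformly bounded densities and third moments. The local central limit theorem~\cite{Petrov} then gives $p_\zeta\le Cp(0)$.

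Let $\zeta_0$ have both components equal to $(t_{1,N},t_{2,N})$, and let $v=\nabla\Lambda(\zeta_0)$. The limiting weights are log-concave, so by Pr\'ekopa's theorem the Hessian of $\Lambda$ is at most $o(N)$ on compact sets. It is negative definite there if $|q|\le q_0$, for a small $q_0$, because $\ell_a''<0$. Take $\zeta=s-\hat Cv$ in \eqref{eq:tilt} and bound $\Lambda$ by its tangent at $\zeta_0$. For $|q|\le q_0$ this yields
\begin{equation}\label{eq:tangent}
\Gamma(s)\le C\exp\big\{\Lambda(\zeta_0)+v\cdot(s-\zeta_0)-\tfrac12v^T\hat Cv\big\},
\end{equation}
and therefore
\begin{equation}\label{eq:calE}
\E F_{S^1}F_{S^2}\le Ce^{\mathcal E},\qquad
\mathcal E=\Lambda(\zeta_0)-v\cdot\zeta_0+\frac{v^TKv}{2N}.
\end{equation}
For $q_0<|q|\le1-\delta$ the same holds with an extra factor $e^{o(N)}$.

Let $G_r(z_1,z_2)=\E\prod_ag_{u_a}(z_a+\xi_a)$, where $\xi_1,\xi_2$ are standard normal with correlation $r$. Let $D_a^\pm=\partial_a\log G_{\pm\rho q}$. Evaluating all of these at $(t_1,t_2)$, define
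\[
E(q)=\sum_\pm\pi_\pm\log\frac{G_{\pm\rho q}}{G_0}
+\frac12\sum_a(\pi_+D_a^++\pi_-D_a^--t_a)^2+\rho\prod_a(\pi_+D_a^+-\pi_-D_a^-).
\]
Let $E_N$ be the same expression built from $g_a$, $t_{a,N}$, variances $1-2/N$ and covariances $\pm\rho q$. The shifts $d_aS_i^a/\sqrt N$ and the off-diagonal terms $-2\rho/N$ change $\Lambda(\zeta_0)$ and $v$ by $O(1)$. Hence
\[
\mathcal E=\log(P_1P_2)+NE_N(q)+O(1).
\]
The functions $E_N$ and $E$ are even and vanish at $0$. In $C^2[-1+\delta,1-\delta]$, we have $E_N\to E$, and $E$ depends continuously on $(u_1,u_2,\rho)$. So \eqref{eq:pairbound} follows, for small $\varepsilon_0$, from the next lemma.

\begin{lemma}
If $u_1=u_2=t_*$ and $\rho=1$, then $E(q)\le I(q)-q^2/500$ for $|q|<1$.
\end{lemma}

\begin{pf}
Let $q\ge0$, $t=t_*$ and $\gamma=t^2\in(0.256,0.2571)$. By Mehler's formula,
\[
\varrho(r):=\frac{G_r(t,t)}{\Phi(t)^2}=1+\sum_{n\ge1}c_nr^n,\qquad
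c_n=\frac1{n!}\Big(\frac{\Phi^{(n)}(t)}{\Phi(t)}\Big)^2\ge0 .
\]
Here $c_1=\gamma$ and $c_2=\gamma^2/2$, so $c_1+c_2<0.291$. Also $\varpi:=\sum_nc_n=1/\Phi(t)-1<0.442$, because $\Phi(0.506)>0.6935$. With $k=\sqrt{(1-r)/(1+r)}$ we have $\partial_1G_r(t,t)=\varphi(t)\Phi(kt)$. Therefore
\[
E(q)=\sum_\pm\pi_\pm\log\varrho(\pm q)+\frac\gamma2\big(e(q)^2+e(-q)^2\big),\qquad
e(r)=\frac{(1+r)\Phi(kt)}{\Phi(t)\varrho(r)}-1 .
\]
The series gives $\sum_\pm\pi_\pm\varrho(\pm q)\le1+0.291q^2+0.151q^4$. By Jensen's inequality and the bound $\log(1+y)\le y-y^2/3$ on $[0,1/2]$, the first sum in $E$ is at most $0.291q^2+0.123q^4$.

For $r=-q$ we have $k\ge1+q$, so $1\ge\varrho(-q)\ge1-q/2\ge1/k$, the first inequality being Slepian's. Also $\Phi(t)\le\Phi(kt)\le k\Phi(t)$. Hence $1-q\le1+e(-q)\le(1-q)k^2=1+q$.

For $r=q$ we have $0.8q\le1-k\le q$ and $1+\gamma q\le\varrho(q)\le1+\varpi q$. Concavity of $\Phi$ on $[0,t]$, and concavity of $\log\Phi$, give
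\[
1-\tfrac12(1-\varpi)q\le\Phi(kt)/\Phi(t)\le e^{-0.8\gamma q}.
\]
Since $(1+q)(1-\tfrac12(1-\varpi)q)\ge1+\varpi q$, it follows that
\[
0\le e(q)\le\frac{1+q}{1+1.8\gamma q}-1\le0.54q .
\]
Altogether $E(q)\le0.458q^2+0.123q^4$, whereas $I(q)\ge q^2/2+q^4/12$.
\end{pf}

\paragraph{The limit at small overlap.}
Let $\sqrt Nq\to x$, and let $H$ be the Hessian of $\Lambda$ at $\zeta_0$. Under $\mathbb Q_{\zeta_0}$, the vector $s$ has mean $\zeta_0+\hat Cv$ and covariance $\hat C+\hat CH\hat C$. By \eqref{eq:tilt} with $\zeta=\zeta_0$,
\[
\E F_{S^1}F_{S^2}=e^{\mathcal E}\,
\E\Big[e^{U^T\hat C^{-1}U/2}\,p_{\zeta_0}(\zeta_0+\hat Cv+U)/p(0)\Big],
\]
where $U\sim\mathcal N(y,\hat C+K/N)$ and $y=Kv/N-\zeta_0$. On the compact set retained above, the bracket is bounded by \eqref{eq:tangent}. We see below that $y=O(N^{-1/2})$. The local central limit theorem, bounded convergence and a Gaussian integration then give
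\begin{equation}\label{eq:local}
\E F_{S^1}F_{S^2}\sim e^{\mathcal E}\det(1-HK/N)^{-1/2}
\exp\big\{-\tfrac12y^T(K/N-H^{-1})^{-1}y\big\}.
\end{equation}
We have $\partial_rG_r=\partial_1\partial_2G_r$. So \eqref{eq:neutral} gives $\log(G_r/G_0)=rt_1t_2+O(r^3)$ and $D_a^\pm=t_a(1\mp2\gamma q)+O(q^2)$. Taylor expansion now yields
\[
\Lambda(\zeta_0)=\sum_a\big[N\ell_{a,N}(t_{a,N})-t_a^2d_a^2\big]+\gamma(x^2-2)+o(1).
\]
The components of $v$ are $Nt_{a,N}+O(1)$ along the half-sums, and $\sqrt N[(1-2\gamma)xt_a+o(1)]$ along the half-differences. Thus
\[
\mathcal E=\sum_a\big[N(\ell_{a,N}(t_{a,N})-t_{a,N}^2/2)-t_a^2d_a^2\big]
+\gamma(x^2-2)+\gamma(1-2\gamma)^2x^2+o(1).
\]
On each of the two blocks, $H/N\to-\operatorname{diag}(2t_1^2,2t_2^2)$. So the determinant in \eqref{eq:local} tends to $(1+2t_1^2)(1+2t_2^2)(1-4\gamma^2)$, and the last exponent tends to $-2\gamma^2(1-2\gamma)^2x^2/(1+2\gamma)$. Dividing by the first moments gives \eqref{eq:R}.

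\subsection{General couplings}\label{sec:univ}

We finish the proof of Proposition~\ref{prop:mom} by Lindeberg's method, which was applied to approximate local minima in~\cite{DGZ}. Here we need a relative error $o(1)$, so the third-order and fourth-order terms must both be analyzed.

Let $\mathbb F=\prod_if_i$ denote $F_S$ or $F_{S^1}F_{S^2}$, and let $\bar P$ denote the Gaussian value of $P$ or $P_1P_2$. Independently for each edge, use the true law with probability $r$, and otherwise the Gaussian law with the same covariance. Write $Q(r)=\E_r\mathbb F$. Differentiation in $W^a_{ij}$ acts as
\[
\mathcal D^a_{ij}=N^{-1/2}S^a_iS^a_j(\partial_i^a+\partial_j^a),\qquad\partial_i^a=\partial/\partial X_i^a .
\]
Each $\partial$ costs at most a factor $B$. Changing one coupling by $w$ changes $\log\mathbb F$ by at most $CB|w|/\sqrt N$. A third-order Taylor expansion in each edge therefore gives
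\begin{equation}\label{eq:crude}
|Q'(r)|\le CB^3\sqrt N\,Q(r)\le N^{0.51}Q(r).
\end{equation}
This transfers the Gaussian bounds when $|d|>N^{3/10}$ or $|q|>N^{-1/5}$. Assume from now on that $|d|\le N^{3/10}$ and $|q|\le N^{-1/5}$.

\begin{lemma}\label{lem:lln}
Let $\psi_i$ be functions of the fields at site $i$ which, with their first three derivatives, are bounded by $CB^7$. Let $\bar\psi$ be the mean of $N^{-1}\sum_i\psi_i$ under $\mathbb Q_{\zeta_0}$, or under its analogue for one configuration. Then, for all $r\in[0,1]$,
\[
\E_r\Big[\mathbb F;\ \big|N^{-1}\textstyle\sum_i\psi_i-\bar\psi\big|>N^{-1/20}\Big]\le\bar Pe^{-N^{0.8}} .
\]
\end{lemma}

\begin{pf}
Replace $f_i$ by $f_ie^{\kappa\psi_i}$ with $\kappa=\pm N^{-1/10}$. Then $\Lambda(\zeta_0)$ changes by $N\kappa\bar\psi+O(N\kappa^2B^{14})$, and the derivatives of $\Lambda$ change by $O(N|\kappa|B^7)$. In particular, \eqref{eq:calE} remains valid. Since $Kv/N-\zeta_0=O(|q|+1/N)$ before the replacement, the new Gaussian expectation is at most $\bar P\exp\{N\kappa\bar\psi+O(N^{0.82})\}$. For one configuration, the same bound follows from \eqref{eq:one}. Estimate \eqref{eq:crude} holds for the new weights and extends the bound to all $r$. Markov's inequality now gains a factor $e^{-N^{0.85}}$.
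\end{pf}

Let $\kappa_3,\kappa_4$ be the third and fourth cumulant forms of $(W^1_{ij},W^2_{ij})$. Expand to fifth order about the value zero of each edge, and then restore that edge. This gives
\begin{equation}\label{eq:fine}
Q'(r)=\sum_{i<j}\E_r\Big[\Big(\frac{\kappa_3(\mathcal D_{ij})}{6}+\frac{\kappa_4(\mathcal D_{ij})}{24}\Big)\mathbb F\Big]
+O(B^5N^{-1/2})\,Q(r).
\end{equation}

\paragraph{The third-order term.}
Call $(S_i^a)_a$ the \emph{pattern} of site $i$. The third-order term is a combination of finitely many sums
\[
N^{-3/2}\sum_{i\ne j}S_i^aS_j^a\,\E_r[\partial_i^{\mathbf k}\partial_j^{\mathbf l}\mathbb F],\qquad|\mathbf k|+|\mathbf l|=3 .
\]
The expectation depends only on the patterns $\mathsf p,\mathsf p'$ of $i,j$, and we denote it by $T(\mathsf p,\mathsf p')$. Let $\Delta=(1+\sum_a|d_a|)/\sqrt N$. We claim that reversing one pattern changes $T$ by $O(\Delta B^6Q)$, and that
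\begin{equation}\label{eq:mixed}
|T(\mathsf p,\mathsf p')-T(-\mathsf p,\mathsf p')-T(\mathsf p,-\mathsf p')+T(-\mathsf p,-\mathsf p')|\le C\Delta^2B^9Q .
\end{equation}

To see this, label four distinct sites $1,2,3,4$ with patterns $\mathsf p,\mathsf p',-\mathsf p,-\mathsf p'$, and differentiate at $1$ and $2$. By relabeling, reversing $\mathsf p$ amounts to flipping the spins at $1$ and $3$. In the variables $(S_i^aS_j^aW^a_{ij})_a$, this reflects the laws of at most $2N$ edges and reverses the shifts at two sites. A reflection preserves two moments, so its effect is a third-order Taylor remainder, of relative size $O(B^3N^{-3/2})$. The shifts have relative effect $O(B\Delta)$. The same estimates show that the expectation of $\mathbb F$ stays comparable to $Q$ as these changes are made one at a time. Telescoping proves the first claim.

For \eqref{eq:mixed}, first make the four edges between $\{1,3\}$ and $\{2,4\}$ Gaussian, at a cost $O(B^6N^{-3/2}Q)$. The two flips then act on disjoint sets of variables, so we may apply one telescoping expansion to each term of the other. The two small factors multiply, which proves \eqref{eq:mixed}.

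The numbers of sites with patterns $\mathsf p$ and $-\mathsf p$ differ by $O(\sqrt N)$, and $S_i^a$ is odd in the pattern. The third-order term is therefore at most
\[
CN^{-3/2}B^9(N\Delta+\sqrt N)^2Q=o\big(1+\textstyle\sum_ad_a^2\big)\,Q .
\]

\paragraph{The fourth-order term.}
For $i\ne j$, we have $\partial_i^{\mathbf k}\partial_j^{\mathbf l}\mathbb F=(\partial^{\mathbf k}f_i/f_i)(\partial^{\mathbf l}f_j/f_j)\mathbb F$. Apply Lemma~\ref{lem:lln} to these ratios, with and without a factor $\tau_i$. Integration by parts computes their means, and those with a factor $\tau_i$ tend to zero. This removes the terms that are odd in $\mathcal D^1_{ij}$. For the others, the weighted average of $(\partial^1_i+\partial^1_j)^k(\partial^2_i+\partial^2_j)^{4-k}\mathbb F/\mathbb F$ over $i\ne j$ tends to $\Upsilon_{1,k}\Upsilon_{2,4-k}$, where
\[
\Upsilon_{a,k}=e^{-2\ell_a(t_a)}\big(e^{2\ell_a}\big)^{(k)}(t_a).
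\]
By \eqref{eq:neutral}, $\Upsilon_{a,2}=2\ell_a''(t_a)+4\ell_a'(t_a)^2=0$. So no term that couples the two configurations survives.

With $k_a=(\E W_{12}^4-3)\Upsilon_{a,4}/48$, equation \eqref{eq:fine} becomes
\[
Q'(r)=\Big[\sum_ak_a+o\big(1+\textstyle\sum_ad_a^2\big)\Big]Q(r)+O\big(\bar Pe^{-N^{0.7}}\big).
\]
Integrating in $r$ proves Proposition~\ref{prop:mom}, with $P_a$ equal to $e^{k_a}$ times its Gaussian value.

\subsection{Sharp constraints}

For Theorem~\ref{thm:2} we must compare $Z_m$ itself with a smooth count. In the lattice case, $h_i(S)$ has the parity of the degree $D_i=\sum_jJ_{ij}$ for every $S$. These parities contribute a random factor of order one, which turns out not to depend on $m$.

\begin{proposition}\label{prop:sharp}
Let $\nu$ be regular. There are an admissible weight of type $t_*$ and a function $\Omega>0$ of the couplings, with $\log\Omega$ tight, such that the following holds for $d=\beta m$ and $\mathcal A=\binom N{\lfloor N/2\rfloor}P$.
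\begin{enumerate}
\item[(i)] $\E[\Omega Z_m]\le Ce^{-cm^2}\mathcal A$.
\item[(ii)] For fixed $m$, $(\Omega Z_m-Y_m)/\mathcal A\to0$ in probability.
\item[(iii)] For fixed $m_1,m_2$, let $Z^{(2)}_x$ count the pairs of local minima with these magnetizations and $\sqrt N|q|>x$. Then $\lim_{x\to\infty}\limsup_N\E[\Omega^2Z^{(2)}_x]/\mathcal A^2=0$.
\end{enumerate}
\end{proposition}

We first construct the weight. Let $w=\sigma N^{1/2-\varepsilon}$, so that $N^\varepsilon x_i=h_i/w$. For $\pi\in\{0,1\}$, let $\mu_\pi$ be $2/w$ times counting measure on $(2\mathbb Z+\pi)/w$ in the lattice case, and Lebesgue measure in the Cram\'er case. Put $\pi(i)=D_i\bmod2$ in the first case and $\pi(i)=0$ in the second.

Fix a nonzero smooth $\chi_1\ge0$ supported in $[1/2,1]$. Define $\chi^\pi=\chi_0+\mathcal P_\pi\chi_1$, where the polynomial $\mathcal P_\pi$ has degree less than $10/\varepsilon$ and is determined by
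\begin{equation}\label{eq:moments}
\int\big(\chi^\pi(y)-\mathbf 1_{y\ge0}\big)y^k\,d\mu_\pi(y)=0,\qquad0\le k<10/\varepsilon .
\end{equation}
The Gram matrix of this linear system converges to an invertible one, and its right side is $O(\eta+1/w)$. We fix $\eta$ so small that $|\mathcal P_\pi\chi_1|\le1/2$. Comparing Riemann sums shows that $\mathcal P_0-\mathcal P_1=O(1/w)$. Put
\[
g^\pi_\circ(x)=\omega_\pi\chi^\pi(N^\varepsilon x),\qquad g^\pi=g^\pi_\circ+N^{-2},\qquad g=\tfrac12(g^0+g^1).
\]
Here $\omega_\pi=1+(-1)^\pi c_N/\sqrt N$, and $c_N$ is chosen so that $\E g^0(t_*+\xi)=\E g^1(t_*+\xi)$. Since $N^{-\varepsilon}/w=O(N^{-1/2})$, we have $c_N=O(1)$.

The weight $g$ is admissible of type $t_*$. Write $g^\pi=g\cdot(1+(-1)^\pi\psi/\sqrt N)$. By construction,
\begin{equation}\label{eq:psi}
|\psi^{(k)}|\le CB^{k+1}\ \ (k\le3),\qquad
\int|\psi|g\,e^{-x^2/4}dx\le C,\qquad\E(\psi g)(t_*+\xi)=0 .
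\end{equation}
Let $\Omega=\prod_i\omega_{\pi(i)}$. In the Cram\'er case, $\psi=0$ and $\Omega=1$. In the lattice case, $\log\Omega=c_NN^{-1/2}\sum_i(-1)^{D_i}+O(1)$. This is tight, because $\E(-1)^{D_i+D_j}$ is exponentially small for $i\ne j$.

\begin{lemma}\label{lem:swap}
Take one configuration, or two with $|q|\le1/2$, in the same disorder. Give each configuration either the sharp weight $\prod_i\omega_{\pi(i)}\mathbf 1_{x_i\ge0}$ or the weight $\prod_ig_\circ^{\pi(i)}(x_i)$. Let $Q$ be the expectation of the product. For every $A'$, changing one of these choices changes $Q$ by $o(Q)+O(e^{-A'N})$.
\end{lemma}

\begin{pf}
Say that the first configuration is changed, and write $x_i=(x_i^a)_a$. Let $f_0,f_1$ be the total site weights before and after the change. Put $f_r=(1-r)f_0+rf_1$ and $Q(r)=\E\prod_if_r(x_i)$. Then
\[
Q'(r)=\sum_i\E[\Delta_i\Pi_i],\qquad\Delta_i=(f_1-f_0)(x_i),\qquad\Pi_i=\prod_{l\ne i}f_r(x_l).
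\]
Here $\Delta_i$ vanishes unless $|x_i^1|\le N^{-\varepsilon}$. It suffices to show that $|\E\Delta_i\Pi_i|\le o(Q(r)/N)+O(e^{-A'N})$ for every $A'$. All products are bounded by $C^N$, so we may discard events whose probability decays at a sufficiently large exponential rate. The idea is to smooth $x_i$ by a switching between two rows of the coupling matrix.

\emph{Step 1: most partners are good.} A \emph{partner} of $i$ is another site $k$ with the same pattern. There are at least $N/10$ partners. Call $k$ \emph{good} if
\[
\sum_j\sin^2\big(y(J_{ij}-J_{kj})/2\big)\ge cN\min(y^2,1)\qquad\text{for all }|y|\le T .
\]
Here $T$ is $\pi$ in the lattice case and $N^{10}$ in the Cram\'er case. The sum runs over $j\notin\{i,k\}$. For two configurations, we require the bound separately on each class $\{\tau_j=\pm1\}$.

Whatever row $i$ is, each summand is at least $c\min(y^2,1)$ with probability at least $c$. For $y$ bounded away from zero, this holds because its mean is at least $(1-|\hat\nu(y)|)/2$. For small $y$, fix two separated bounded intervals of positive $\nu$-measure. The bound then holds for all $J_{kj}$ in at least one of them, since $|\sin(z-z')|\le|\sin z|+|\sin z'|$. The range $|y|\le\log^{-2}N$ follows from its endpoint, and the remaining range has a net of polynomial size. By Chernoff's bound, $k$ is bad with conditional probability at most $e^{-cN}$.

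The rows of a bounded number of partners are independent after we drop the edges among them. So, outside an event that we may discard, $i$ has at most $C$ bad partners.

\emph{Step 2: many partners are far from the threshold.} Let $0\le\Theta\le1$ be a product of smooth cutoffs in the coordinates of $x$. It equals $1$ if all coordinates exceed $2\delta'$, and $0$ if one is below $\delta'$. Let $n=\sum_k\Theta(x_k)$, summed over partners.

If $\Pi_i\ne0$ and $n<N/100$, then in one configuration at least $N/40$ sites have $|x_l^a|\le2\delta'$. For a given set of $\lfloor N/40\rfloor$ sites, the edges leaving the set contribute independently to their fields. By the Berry--Esseen theorem, the event has probability at most $C2^N(C\delta')^{N/40}$. We discard it by fixing $\delta'$ small.

Let $\Xi(n)=N^{-1}\Xi_0(n/N)$, where $\Xi_0\ge0$ is smooth and equals $1/z$ for $z\ge1/100$. We may now insert the factor $1=\sum_k\Theta(x_k)\Xi(n)$ into $\E\Delta_i\Pi_i$ and $\E|\Delta_i|\Pi_i$.

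\emph{Step 3: switching.} Fix a partner $k$. Condition on the unordered pairs $\{J_{ij},J_{kj}\}$ for $j\notin\{i,k\}$, and on all other couplings. This determines whether $k$ is good. Since $i$ and $k$ have the same pattern, it also determines $x_i+x_k$ and every other $x_l$. The orders of the pairs are independent fair choices.

Thus $(h_i^1,h_i^2)$ equals a constant plus $(U+V,U-V)$, where $U$ and $V$ are independent sums over the two classes. For one configuration only $U$ is present. If $k$ is good, the characteristic functions of $U$ and $V$ are at most $e^{-cN\min(y^2,1)}$ in modulus for $|y|\le T$.

In the lattice case, Fourier inversion extends the mass functions of $U$ and $V$ to smooth functions with $j$th derivatives $O(N^{-(j+1)/2})$. In the Cram\'er case, Esseen's smoothing inequality~\cite{Petrov} puts their distribution functions within $N^{-9}$ of those of densities with the same bounds.

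Consider the variable $\Delta_i\Theta(x_k)f_r(x_k)\Xi(n)$. On the support of $\Theta$, the factor $f_r(x_k)$ depends only on a parity. In the Cram\'er case, the variable has total variation $O(1/N)$ in each of $U$ and $V$, so we may use the smooth densities. Fix $h_i^2$ and, in the lattice case, the parity of $h_i^1$. Expand every factor other than $\Delta_i$ in $x_i^1$ about zero. By \eqref{eq:moments}, only the Taylor remainder of order $10/\varepsilon$ survives. So the conditional mean of the variable is $O(N^{-6})$. The conditional mean of its absolute value is $O(N^{-1-\varepsilon})$.

Both means vanish unless every coordinate of $x_i+x_k$ exceeds $\delta'/2$. In that case the conditional mean of $f_r(x_i)f_r(x_k)$ is at least $\log^{-5}N$. Indeed, $U$ and $V$ are symmetric about their means and have variances between $cN$ and $N\log^4N$. By the Berry--Esseen theorem, all coordinates of $x_i-x_k$ are at most $\delta'/4$ in modulus with probability at least $c\log^{-4}N$.

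Summing over good and bad partners, we obtain, up to $O(e^{-A'N})$,
\begin{align*}
\E|\Delta_i|\Pi_i&\le CN^{-\varepsilon}(\log N)^5\,Q(r)+CN^{-1}\E|\Delta_i|\Pi_i,\\
|\E\Delta_i\Pi_i|&\le N^{-4}Q(r)+CN^{-1}\E|\Delta_i|\Pi_i .
\end{align*}
The first line gives $\E|\Delta_i|\Pi_i=o(Q(r))$, and the second then gives the required bound.
\end{pf}

\begin{lemma}\label{lem:parity}
In the lattice case, let $f>0$ and $\phi$ be functions of $x_i=(x_i^a)_a$. Suppose that $|\partial^{\mathbf k}f|\le CB^4f$ and $|\partial^{\mathbf k}\phi|\le CB^4/\sqrt N$ for $|\mathbf k|\le2$. Then
\[
\E\prod_if(x_i)\big(1+(-1)^{D_i}\phi(x_i)\big)=(1+o(1))\,\E\prod_if(x_i).
\]
\end{lemma}

\begin{pf}
Replace $\phi$ by $r\phi$, call the expectation $Q(r)$, and differentiate. The $i$th term is the mean of $(-1)^{D_i}\phi(x_i)f(x_i)$ times the factors at the other sites.

The law $\nu$ has two atoms with odd difference. So each coupling can be sampled, with a fixed positive probability, as a fair choice between them. Among $\lceil\log^2N\rceil$ given edges at $i$, at least two are such choices, except with probability $e^{-c\log^2N}$. Changing all of these edges alters the product by a bounded factor, so the exception contributes $O(N^{-2}Q)$.

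Each of the two choices reverses $(-1)^{D_i}$. Averaging over both therefore takes a mixed second difference of the remaining factors. Each difference gains $O(B^4/\sqrt N)$, also at the other endpoint of the edge. The $i$th term is thus $O(B^{12}N^{-3/2}Q)$, and $Q'=o(Q)$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{prop:sharp}]
Let $\hat Y_m$ and $\hat Y_m^\circ$ be the counts with site weights $g^{\pi(i)}(x_i)$ and $g_\circ^{\pi(i)}(x_i)$. Since $\hat Y_m^\circ\le\hat Y_m$, part (i) follows from the two lemmas and Proposition~\ref{prop:mom}(a).

Every weight in use is at most $e^{o(N)}$ times a product of admissible weights of type $t_*$. By \eqref{eq:pairbound}, pairs with $|q|>1/2$ contribute $o(\mathcal A^2)$ to each second moment below.

Consider the other pairs. By Lemma~\ref{lem:parity}, their contributions to $\E\hat Y_mY_m$ and to $\E Y_m^2$ agree up to a factor $1+o(1)$. For $\E\hat Y_{m_1}\hat Y_{m_2}$, the lemma leaves the extra factor
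\[
\prod_i\big(1+\psi(x_i^1)\psi(x_i^2)/N\big)\le e^{CB^2}.
\]
For $|q|>N^{-1/5}$ this is absorbed by \eqref{eq:pairbound}. For $|q|\le N^{-1/5}$, apply Lemma~\ref{lem:lln} to $\psi(x^1_i)\psi(x^2_i)$, whose mean tends to zero by \eqref{eq:psi}. The extra factor is then $1+o(1)$ outside a set of negligible weight. Hence $\E(\hat Y_m-Y_m)^2=o(\mathcal A^2)$. The same estimates, together with Lemma~\ref{lem:swap} and \eqref{eq:pairbound}, give (iii).

Lemma~\ref{lem:swap} also gives $\E(\Omega Z_m-\hat Y_m^\circ)^2=o(\mathcal A^2)$. Finally, Lemma~\ref{lem:parity} and the argument for \eqref{eq:floor} give $\E|\hat Y_m-\hat Y_m^\circ|=O(\mathcal A/N)$. This proves (ii).
\end{pf}

\section{Results}\label{sec:results}

\subsection{Counting local minima}

We prove Theorem~\ref{thm:1}(a) and (b), beginning with the large magnetizations. Suppose that a local minimum has $n=(N-|m|)/2\ge1$ minority spins. By \eqref{eq:field}, the sum of $\sqrt NX_i$ over these spins is at least $\beta n|m|$. This sum is a linear combination of at most $nN$ of the $W_{ij}$, with coefficients at most $2$ in modulus. By Bernstein's inequality,
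\[
\E Z_m\le\exp\{n\log(eN/n)-cnm^2/N\}.
\]
If $A\sqrt N<|m|\le N/2$, then $n\ge N/4$, and the bound is exponentially small for large $A$. If $|m|>N/2$, it is at most $e^{-cN}$. This proves the first assertion of (b).

For $|m|\le A\sqrt N$, the indicator $\mathbf 1_{x\ge0}$ is dominated by the weight \eqref{eq:example} with $u=t_*$ and $b_N=-N^{-\varepsilon}$. Proposition~\ref{prop:mom}(a) gives
\begin{equation}\label{eq:upper}
\E Z_m\le e^{(\alpha+o(1))N-cm^2}.
\end{equation}
Markov's inequality yields the upper bound in (a).

For the lower bounds, take \eqref{eq:example} with $u<t_*$, $b_N=b$ and $d=0$. Since $\theta<0<b$, the weight without its floor is at most $\mathbf 1_{x\ge b/2}$ for large $N$. If $\beta(|m|+1)\le b\sqrt N/2$, then $X_i\ge b/2$ implies $h_i\ge0$. Hence $Z_m\ge Y_m^\circ$. By Corollary~\ref{cor:pos} and \eqref{eq:floor}, with high probability
\[
Z_m\ge\exp\big\{N\big(\log2+\ell(t)-t^2/2-o(1)\big)\big\}.
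\]
The rate tends to $\alpha$ as $u\uparrow t_*$, which completes (a). Fixing a $u$ for which the rate exceeds $1/6$ completes (b), with $c_0=b/3$.

\subsection{Statistics of a typical local minimum}

\begin{pf}[Proof of Theorem~\ref{thm:1}(c)]
Choose $\delta_N\to0$ sufficiently slowly. By \eqref{eq:upper} and parts (a) and (b), with high probability all but a vanishing fraction of the local minima have $|M|\le\delta_N\sqrt N$. These satisfy $X_i\ge-2\beta\delta_N$ for all $i$. Their indicators are therefore dominated by $F_S$, for a weight \eqref{eq:example} of type $t_*$ and $d=0$.

By \eqref{eq:pairbound}, the expected number of pairs of them with $|q|>\kappa$ is at most $e^{N(2\alpha-c\kappa^2+o(1))}$. Comparison with $Z^2$ shows that $q\to0$.

Next apply \eqref{eq:one} and \eqref{eq:crude} to the weight $g(x)e^{yx}$. The expected sum of $\exp(y\sum_iX_i)$ over these minima is at most $e^{N(\alpha(y)+o(1))}$, where
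\[
\alpha(y)=\log2+\max_z\big[-z^2/2+yz+y^2/2+\log\Phi(z+y)\big].
\]
We have $\alpha(0)=\alpha$ and $\alpha'(0)=2t_*$. Markov's inequality, with small $y$ of either sign, gives $N^{-1}\sum_iX_i(S^1)\to2t_*$ in probability. It remains to note that
\[
\mathcal H=-\tfrac12\sigma\sqrt N\sum_iX_i-\tfrac12\lambda(M^2-N).
\]
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:2}]
Use the weight of Proposition~\ref{prop:sharp}. Let $L$ be $L_0$ or $L_1$, according to the parity of $N$. For fixed $m$, Proposition~\ref{prop:mom}(a) gives $\E Y_m\sim e^{-t_*^2\beta^2m^2}\mathcal A$. By Corollary~\ref{cor:pos} and Proposition~\ref{prop:sharp}(ii), each term of the following sum tends to zero in probability:
\[
\sum_m\Big|\frac{\Omega Z_m}{\mathcal A}-e^{-t_*^2\beta^2m^2}L\Big| .
\]
Proposition~\ref{prop:sharp}(i) and Theorem~\ref{thm:1}(b) control its tail, so the whole sum tends to zero in probability. Since $1/L$ is tight, we may divide by the total, and the factors $\Omega$ and $L$ cancel. This gives the limit law.

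Since $\log L$ and $\log\Omega$ are tight, so is $\log Z-\log\mathcal A$. Finally, both sampled magnetizations and $\mathcal A/(\Omega Z)$ are tight. Proposition~\ref{prop:sharp}(iii) then shows that $\sqrt Nq$ is tight.
\end{pf}

\section{Discussion}\label{sec:discussion}

\subsection{Summary}

The mean coupling has no effect on the exponential number of local minima, or on their typical energy to leading order. Its effect is on their magnetization. For Bernoulli disorder $\beta^2=p/(1-p)$. For instance, at $p=1/2$ and even $N$, the ratio $Z_2/Z_0$ converges in probability to $e^{-4t_*^2}\approx0.36$.

\subsection{Complexity of the landscape}

Theorems~\ref{thm:1} and~\ref{thm:2} confirm the behavior of typical minima suggested in~\cite{SGNS}. They give a negative answer to Question~2 of that paper: exponentially many minima persist at magnetizations of order $\sqrt N$, although they form a vanishing fraction of the total. Our two bounds on that scale have different constants.

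\begin{question}
Does the largest magnetization of a local minimum, multiplied by $\beta/\sqrt N$, converge to a universal constant?
\end{question}

\subsection{Relation to cut problems}

For Bernoulli disorder, local minima are the nontrivial local MINCUTs, or friendly partitions, of $\mathcal G(N,p)$. For every fixed $p\in(0,1)$, Theorem~\ref{thm:1} gives exponentially many bisections in which every vertex is friendly. Theorem~\ref{thm:2} shows that bisections form an explicit positive fraction of all friendly partitions. The proofs are not constructive, and they do not provide the polynomial-time search algorithm asked for in~\cite{SGNS}.

\begin{thebibliography}{99}
\bibitem{GNS} R. Gheissari, C. M. Newman and D. L. Stein, Zero-temperature dynamics in the dilute Curie--Weiss model, J. Stat. Phys. \textbf{172} (2018); arXiv:1707.08875.
\bibitem{SGNS} E. Y. Song, R. Gheissari, C. M. Newman and D. L. Stein, Local minima in disordered mean-field ferromagnets, arXiv:1910.11862.
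\bibitem{TE} F. Tanaka and S. F. Edwards, Analytic theory of the ground state properties of a spin glass. I, J. Phys. F \textbf{10} (1980).
\bibitem{BM} A. J. Bray and M. A. Moore, Metastable states in spin glasses, J. Phys. C \textbf{13} (1980).
\bibitem{ADLO} L. Addario-Berry, L. Devroye, G. Lugosi and R. I. Oliveira, Local optima of the Sherrington--Kirkpatrick Hamiltonian, J. Math. Phys. \textbf{60} (2019).
\bibitem{MW} B. McKenna and Q. Wu, A simple approach to the complexity of mean field Ising spin glasses, arXiv:2611.08374.
\bibitem{FKNSS} A. Ferber, M. Kwan, B. Narayanan, A. Sah and M. Sawhney, Friendly bisections of random graphs, arXiv:2105.13337.
\bibitem{DGZ} Y. Dandi, D. Gamarnik and L. Zdeborov\'a, Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality, arXiv:2305.03591.
\bibitem{MSS} D. Minzer, A. Sah and M. Sawhney, On perfectly friendly bisections of random graphs, arXiv:2305.03543.
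\bibitem{GL} D. Gamarnik and Q. Li, On the max-cut of sparse random graphs, Random Structures Algorithms \textbf{52} (2018).
\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen, On reverse hypercontractivity, Geom. Funct. Anal. \textbf{23} (2013); arXiv:1108.1210.
\bibitem{RW} R. W. Robinson and N. C. Wormald, Almost all regular graphs are Hamiltonian, Random Structures Algorithms \textbf{5} (1994).
\bibitem{RS} O. Riordan and A. Selby, The maximum degree of a random graph, Combin. Probab. Comput. \textbf{9} (2000).
\bibitem{Petrov} V. V. Petrov, \emph{Sums of Independent Random Variables} (Springer, 1975).
\end{thebibliography}

\end{document}
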